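\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{newtxtext}
\usepackage{typearea}
\typearea{12}
\usepackage{indentfirst}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{rmk}[thm]{Remark}
\newenvironment{reptheorem}[1]
{\begin{trivlist}\item[\hskip\labelsep{\bfseries Theorem~\ref{#1}.}]\itshape}
{\end{trivlist}}
\renewenvironment{abstract}{\small\begin{quotation}}{\end{quotation}}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CS}{\mathrm{CS}}
\newcommand{\Om}{\Omega^{\mathfrak{E},\omega}}
\newcommand{\wt}{\widetilde}
\newcommand{\sm}{\smallsetminus}

\title{Same-sign unknotting, self-cobordisms, and a geometric series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
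Imori, Park, and Taniguchi proved that if $K_1\#K_2$ is ribbon concordant to a slice knot $K$, and $K_1$ has nontrivial filtered instanton local class, then $K$ cannot be unknotted by null-homologous twists of a single sign. We give a direct proof that uses no numerical invariants. Such twists produce a cobordism from $K_1$ to itself whose map $\lambda$ on irreducible generators strictly lowers the Chern--Simons filtration. The series $1+\lambda+\lambda^2+\cdots$ then trivializes the local class by an explicit formula. Their Dehn surgery obstruction follows in the same way.
\end{abstract}

\section{Introduction}

The \emph{unknotting number} $u(K)$ counts the crossing changes needed to undo a knot $K$. Scharlemann~\cite{Sch} showed that $u(K_1\#K_2)\geq2$ when $K_1$ and $K_2$ are nontrivial, and Imori, Park, and Taniguchi~\cite{IPT} conjecture the same bound for every band sum of such knots. The two kinds of sum are related by \emph{ribbon concordances}, that is, smooth concordances without local maxima: by Miyazaki~\cite{Miy}, there is one from $K_1\#K_2$ to each band sum of $K_1$ and $K_2$.

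The evidence for the conjecture in~\cite{IPT} comes from singular instanton theory. Fix a holonomy parameter
\begin{equation}\label{eq:omega}
\omega=\frac{m}{2p^k}\in\Bigl(0,\frac12\Bigr),\qquad p\text{ prime},\quad m,k\in\Z_{>0}.
\end{equation}
A knot $J$ in a homology $3$--sphere $Y$ then has a filtered Floer complex $\mathfrak E^\omega(Y,J)$; see~\cite{DISST}. As in \cite[Section~3]{IPT}, we write $\Om([Y,J])$ for its weak local equivalence class, and we omit $Y$ when it is $S^3$.

A \emph{null-homologous twist} on $K$ is a $\pm1$--surgery on an unknotted circle having linking number zero with $K$. Its sign is that of the surgery. Crossing changes of one sign are twists of one sign, so the least number $tu(K)$ of twists that unknot $K$ is at most $u(K)$. Our purpose is to give a simpler proof of the main theorem of~\cite{IPT}.

\begin{thm}[{\cite[Theorems~1.2 and~4.2]{IPT}}]\label{thm:main}
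Suppose that $K_1\#K_2$ is ribbon concordant to a slice knot $K$, and that $\Om([K_1])\neq[0]$ for some $\omega$ as in \eqref{eq:omega}. Then $K$ cannot be unknotted by null-homologous twists all of one sign, nor by crossing changes all of one sign. In particular, every slice band sum $K$ of such a knot $K_1$ with another knot has $u(K)\geq tu(K)\geq2$.
\end{thm}

The original proof passes through a numerical invariant $r_0^\omega$, extracted from a two-variable invariant $\mathcal N^\omega$ that is defined by filtered special cycles. It imports two theorems about $r_0^\omega$. The first says that the values on a complex and on its dual detect the trivial class \cite[Proposition~7.13]{DISST}. The second is a cobordism inequality, together with its equality case \cite[Theorem~7.10]{DISST}. The summands are interchanged and the knots are mirrored as needed to bring these theorems to bear.

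We use none of this. From Floer theory we take only the construction of the complex and of the cobordism map, along with the analysis on which that construction rests. By a \emph{definite self-cobordism} of $(Y,J)$ we mean a smooth, compact, connected, oriented pair $(W,A)$ such that
\begin{itemize}
\item $\partial(W,A)=-(Y,J)\sqcup(Y,J)$;
\item $H_1(W;\Z)=0$, and the intersection form of $W$ is definite, possibly of rank zero;
\item $A$ is a properly embedded annulus that vanishes in $H_2(W,\partial W;\Z)$.
\end{itemize}
We call one of its two ends \emph{abelian} if the group $\pi_1(Y\sm J)$ of that end has abelian image in $\pi_1(W\sm A)$.

\begin{thm}\label{thm:self}
If $(Y,J)$ has a definite self-cobordism with an abelian end, then $\Om([Y,J])=[0]$ for every $\omega$ as in \eqref{eq:omega}.
\end{thm}

The proof has two steps. First, an abelian end forces the cobordism map $\lambda$ on irreducible generators to lower the filtration by a fixed amount, so $1-\lambda$ is invertible. Second, the maps $\delta_1$ and $\delta_2$, which join the reducible generator to the others, satisfy
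\[
\delta_1(1-\lambda)=-\Delta_1d,\qquad (1-\lambda)\delta_2=d\Delta_2,
\]
simply because the cobordism gives a chain map. Dividing by $1-\lambda$ yields local maps to and from the trivial complex. Since both maps are obtained at once, and a self-cobordism can be turned upside down, there is no need for duality, for a connected sum theorem, or for a separate treatment of the two signs.

Theorem~\ref{thm:self} is close in content to \cite[Proposition~4.1]{IPT}, and what we claim as new is its proof by this division. The other ingredients have the following sources. The disk and the $3$--handle in Section~\ref{sec:top} come from~\cite{IPT}. The first step above is a compactness argument of the kind used in \cite{Dae,NST,ADMT} and in the equality case just mentioned; we prove it in full. The closest precedent for our approach is the work of Daemi, Lidman, and Miller Eismeier \cite[Proposition~3.4]{DLME}. They show that a simply connected negative definite cobordism strictly lowers the filtration on nonsingular instanton homology, and they exploit the fact that such a map cannot be an automorphism of a nonzero group. Self-concordances are studied with singular instantons in \cite{DS20,Imo}, and the idea of iterating a self-cobordism goes back to Taubes~\cite{Tau}.

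Theorem~\ref{thm:self} also gives the $3$--manifold theorem of~\cite{IPT}, which extends work of Auckly~\cite{Auc}. For a homology $3$--sphere $Y$, let $\Omega([Y])$ be the class of an unknot in a ball in $Y$, taken with $\omega=\frac14$ and with the coefficient variable $T$ set to $1$. A homology cobordism is \emph{ribbon} if it is built from its incoming end using only $1$-- and $2$--handles.

\begin{thm}[{\cite[Theorem~1.5]{IPT}}]\label{thm:surgery}
Let $Y_1$ and $Y_2$ be homology $3$--spheres with $\Omega([Y_1])\neq[0]$. If $Y$ bounds a homology ball and receives a ribbon homology cobordism from $Y_1\#Y_2$, then no Dehn surgery on a knot in $S^3$ yields $Y$.
\end{thm}

\section{Self-cobordisms with an abelian end}\label{sec:top}

We first turn a sequence of twists into a disk, following \cite[Proposition~2.1]{IPT}.

\begin{lem}\label{lem:disk}
Suppose that $K$ can be unknotted by null-homologous twists all of one sign, and that $K'$ is ribbon concordant to $K$. Then $(S^3,K')$ bounds a pair $(X,D)$ in which $X$ is simply connected and definite, $D$ is a null-homologous disk, and $\pi_1(X\sm D)$ is cyclic.
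\end{lem}

\begin{proof}
Start with the standard disk in $B^4$, and undo the twists one at a time by attaching $2$--handles along the twisting circles. The boundary of the disk becomes $K$. Each handle is attached to a $3$--sphere with the same framing $\pm1$, so the resulting manifold is simply connected and definite. The homology class of each handle meets the disk in the linking number of its twisting circle with the knot, which is zero.

Now append the ribbon concordance, read from $K$ to $K'$, to obtain $(X,D)$. In this direction the concordance has only saddles and maxima, which add $2$-- and $3$--handles to the exterior~\cite{Gor}. Thus the exterior of $D$ is built from $S^1\times B^3$ by attaching $2$-- and $3$--handles, and its fundamental group is a quotient of $\Z$.
\end{proof}

Two fillings of a connected sum combine to give a self-cobordism of one summand.

\begin{prp}\label{prp:glue}
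Let $(Y_1,K_1)$ and $(Y_2,K_2)$ be knots in homology $3$--spheres. Suppose that their connected sum bounds both a pair $(X,D)$ with the properties in Lemma~\ref{lem:disk} and a disk $D'$ in a homology ball $X'$. Then $(Y_1,K_1)$ has a definite self-cobordism with an abelian end.
\end{prp}

\begin{proof}
Attach $(B^3,\text{unknotted arc})\times[-1,1]$ to $(X,D)$ along a neighborhood of the connected sum sphere. The result is a pair $(V,S)$ with boundary $(Y_1,K_1)\sqcup(Y_2,K_2)$, where $S$ is an annulus. The complement of the arc deformation retracts onto the twice-punctured sphere, so $\pi_1(V\sm S)\cong\pi_1(X\sm D)$ is cyclic. The attaching sphere is null-homologous, so the $3$--handle does not change $H_1$, $H_2$, or intersection numbers.

Construct $(V',S')$ from $(X',D')$ in the same way, and set
\[
(W,A)=(V,S)\cup_{(Y_2,K_2)}-(V',S').
\]
Its boundary is $-(Y_1,K_1)\sqcup(Y_1,K_1)$. By Mayer--Vietoris, $H_1(W)=0$ and $H_2(W)=H_2(X)$. Hence $W$ is definite, and the annulus $A$ meets every class trivially, so it is null-homologous. For the end lying in $V$, the map from the knot group to $\pi_1(W\sm A)$ factors through the cyclic group $\pi_1(V\sm S)$.
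\end{proof}

\section{A geometric series in singular instanton theory}

Fix $(Y,J)$ and $\omega$ as in \eqref{eq:omega}. All connections are $SU(2)$--connections that are singular along the knot or surface, with limiting meridional holonomy conjugate to $\operatorname{diag}(e^{2\pi i\omega},e^{-2\pi i\omega})$. We begin by stating what we use from the construction of the theory, which is carried out in \cite{DS19,DS20} for $\omega=\frac14$, and in \cite{Imo} and \cite[Sections~5 and~7]{DISST} in general. Throughout, $o(1)$ denotes a quantity that tends to zero as $n\to\infty$, uniformly in all other variables.

\medskip\noindent\emph{The complex.}
Choose generic holonomy perturbations $f_n$ of the Chern--Simons functional $\CS$ whose norms tend to zero. Then $\mathfrak E^\omega(Y,J)$ consists of the $\Z$--graded complexes
\[
\wt C^n_*=C^n_*\oplus C^n_{*-1}\oplus R,\qquad
\wt d=\begin{pmatrix} d&0&0\\ v&-d&\delta_2\\ \delta_1&0&0\end{pmatrix},
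\]
together with continuation maps between them. Here $C^n$ is the free $R$--module on the finitely many irreducible critical points of $\CS+f_n$, and the last summand is generated by the unique reducible flat connection $\theta$. The ring $R$ is $\Z[T^{\pm1},U^{\pm1}]$ or a completion of it, with $T$ in degree $0$ and $U$ in degree $4$.

Real lifts of the Chern--Simons functional assign a number $\deg_I$ to each monomial multiple of a generator, with $\deg_I\theta=0$. On a sum, $\deg_I$ is the largest value taken on a term, and $\deg_I0=-\infty$. If $\omega=\frac14$, multiplication by $T$ preserves $\deg_I$ and no completion is taken, so $\deg_I$ has only finitely many values on each $C^n_k$. Otherwise $T$ shifts $\deg_I$ by a nonzero constant, and $R$ allows Laurent series in $T$ that are infinite in the direction of decreasing $\deg_I$. In either case,
\begin{equation}\label{eq:complete}
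\text{if $x_j\in C^n_k$ and $\deg_Ix_j\to-\infty$, then $\textstyle\sum_jx_j$ converges in $C^n_k$.}
\end{equation}
For $\omega=\frac14$ the sum is finite.

\medskip\noindent\emph{The local class.}
A degree-preserving $R$--linear chain map between such complexes that has the form
\begin{equation}\label{eq:morphism}
\wt\lambda=\begin{pmatrix}\lambda&0&0\\ \mu&\lambda&\Delta_2\\ \Delta_1&0&1\end{pmatrix}
\end{equation}
is a \emph{local morphism}. It has \emph{level} $\ell\geq0$ if it raises $\deg_I$ by at most $\ell$. The trivial complex is $R$, with no irreducible generators. By the definition of weak local equivalence (\cite[Definition~5.5]{DISST} and \cite[Section~3]{IPT}), we have $\Om([Y,J])=[0]$ if there are local morphisms $R\to\wt C^n$ and $\wt C^n\to R$ of level $o(1)$. It suffices to find these for large $n$, since continuation maps supply the rest.

\medskip\noindent\emph{The cobordism map.}
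Let $(W,A)$ be a negative definite self-cobordism of $(Y,J)$. Its reducible instantons correspond to line bundles $L$ over $W$. In their index formula (\cite[Section~7]{DISST}, recalled in \cite[Section~3]{IPT}), the terms involving $A$ vanish because $A$ is a null-homologous annulus. Moreover, $\chi(W)+\sigma(W)=0$, and the signature terms of the two ends cancel. This leaves energy $-c_1(L)^2$ and index $-8c_1(L)^2-1$. As $H^2(W;\Z)$ is torsion-free, there is exactly one reducible of least index, and it is flat of index $-1$. In the terminology of~\cite{DISST}, the pair has strong height $0$, with $\kappa^\omega_{\min}=0$ and $\eta^\omega=1$.

Such a pair induces local morphisms $\wt\lambda_n\colon\wt C^n\to\wt C^n$ of the form \eqref{eq:morphism} and of level $o(1)$. The entry $\lambda_n$ counts solutions $a$ of a perturbed anti-self-duality equation on $W$ with cylindrical ends attached, where both limits of $a$ are irreducible. A solution with incoming limit $\alpha$ contributes to $\lambda_n(\alpha)$ a term whose $\deg_I$ is
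\begin{equation}\label{eq:drop}
\deg_I\alpha-2\kappa(a)+o(1),\qquad\text{where }\ \kappa(a)=\frac1{8\pi^2}\int\operatorname{tr}(F_a\wedge F_a).
\end{equation}

\medskip\noindent\emph{The analysis.}
We need three standard facts; see \cite{KM93}, \cite[Section~3]{KM11}, and \cite[Section~2]{Imo}.
\begin{itemize}
\item[(A1)] On the ends, the perturbed equation is the downward gradient flow of $\CS+f_n$, and the drop in $\CS$ across a cylinder is twice its energy $\kappa$. The perturbations are chosen so that $\sup|f_n|=o(1)$ and every solution has $\|F_a^+\|_{L^\infty}=o(1)$.
\item[(A2)] (Uhlenbeck compactness.) On a compact pair, let $a_n$ be connections with $\|F_{a_n}\|_{L^2}\to0$ and $\|F^+_{a_n}\|_{L^\infty}\to0$. After gauge transformations, a subsequence converges to a flat connection with holonomy parameter $\omega$, uniformly on compact subsets of the interior away from the singular surface.
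\item[(A3)] The irreducible flat connections on $(Y,J)$ form a compact set modulo gauge, and any sequence of irreducible critical points of $\CS+f_n$, with $n\to\infty$, subconverges to this set. This holds because $\theta$ is a nondegenerate critical point: by \eqref{eq:omega}, $e^{4\pi i\omega}$ is not a root of the Alexander polynomial.
\end{itemize}

We can now carry out the two steps described in the introduction.

\begin{lem}\label{lem:gap}
If $(W,A)$ has an abelian end, then there is $\varepsilon>0$ such that, for all large $n$,
\[
\deg_I\lambda_n(x)\leq\deg_Ix-\varepsilon\qquad\text{for all }x\in C^n.
\]
\end{lem}

\begin{proof}
By \eqref{eq:drop}, it suffices to show that, for large $n$, the energies of solutions with irreducible limits have a positive lower bound independent of $n$. If not, then along a subsequence there are such solutions $a_n$ with $\kappa(a_n)\leq o(1)$. Write the abelian end as $[0,\infty)\times Y$, where $t\in[0,\infty)$ is the distance from $W$, and put
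\[
Z_0=W\cup([0,2]\times Y),\qquad Z_t=[t-1,t+1]\times Y\quad(t\geq1).
\]

On any compact region $Z$ we have
\begin{equation}\label{eq:CW}
\|F_{a_n}\|^2_{L^2(Z)}=8\pi^2\kappa(a_n|_Z)+2\|F^+_{a_n}\|^2_{L^2(Z)}.
\end{equation}
With (A1), this shows that the energy on $W$ is at least $-o(1)$. The energy on any finite or infinite cylinder in either end is at least $-\sup|f_n|$, because $\CS+f_n$ does not increase along the flow. The complement of $Z_t$ consists of at most three cylinders and possibly $W$, so $\kappa(a_n|_{Z_t})\leq o(1)$. Using \eqref{eq:CW} again, we get $\|F_{a_n}\|_{L^2(Z_t)}=o(1)$, uniformly in $t$. Hence (A2) applies to $a_n$ on $Z_0$, and on any sequence of regions $Z_{t_n}$ with $t_n\geq1$ after translation.

Choose based loops $g_1,\dots,g_r$ generating $\pi_1(Y\sm J)$. For a connection $B$ on $(Y,J)$, define
\[
h(B)=\max_{i,j}\bigl\|\operatorname{Hol}_{g_i}(B)\operatorname{Hol}_{g_j}(B)-\operatorname{Hol}_{g_j}(B)\operatorname{Hol}_{g_i}(B)\bigr\|,
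\]
using the operator norm. This function is gauge invariant and continuous under uniform convergence along the loops. On flat connections it vanishes exactly when the holonomy is abelian, that is, at $\theta$. By (A3), there is $c>0$ such that $h\geq2c$ on all irreducible flat connections, and $h>c$ on all irreducible critical points of $\CS+f_n$ for large $n$.

Let $h_n(t)$ be the value of $h$ on the restriction of $a_n$ to $\{t\}\times Y$. For large $n$, the function $h_n$ never equals $c$ on $[1,\infty)$. Indeed, if $h_n(t_n)=c$ along a subsequence, then (A2) on $Z_{t_n}$ gives a flat connection on $(Y,J)$ with $h=c$, and there is none. Since $\lim_{t\to\infty}h_n(t)>c$, continuity gives $h_n(1)>c$. Now (A2) on $Z_0$ gives a flat connection with $h\geq c$ on $\{1\}\times Y$. Its holonomy is a representation of $\pi_1(W\sm A)$ that is nonabelian on the group of the abelian end, which is impossible.
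\end{proof}

\begin{lem}\label{lem:series}
Let $\wt\lambda\colon\wt C^n\to\wt C^n$ be a local morphism of level $\ell$, written as in \eqref{eq:morphism}. If $\lambda$ lowers $\deg_I$ by at least some $\varepsilon>0$, then there are local morphisms $R\to\wt C^n$ and $\wt C^n\to R$ of level $\ell$.
\end{lem}

\begin{proof}
By \eqref{eq:complete}, the series $G=1+\lambda+\lambda^2+\cdots$ converges on each $C^n_k$. It is inverse to $1-\lambda$, so it is $R$--linear, and it does not raise $\deg_I$. The $(1,1)$, $(2,3)$, and $(3,1)$ entries of the equation $\wt d\,\wt\lambda=\wt\lambda\,\wt d$ are
\[
d\lambda=\lambda d,\qquad (1-\lambda)\delta_2=d\Delta_2,\qquad \delta_1(1-\lambda)=-\Delta_1d.
\]
By the first, $G$ commutes with $d$. The other two then give
\[
\delta_2=dG\Delta_2,\qquad \delta_1=-\Delta_1Gd.
\]
These identities say exactly that
\[
\phi=\begin{pmatrix}0\\ G\Delta_2\\ 1\end{pmatrix}\colon R\longrightarrow\wt C^n,
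\qquad
\psi=\begin{pmatrix}\Delta_1G&0&1\end{pmatrix}\colon\wt C^n\longrightarrow R
\]
satisfy $\wt d\phi=0$ and $\psi\wt d=0$. Both maps preserve degree and have the form \eqref{eq:morphism}. They have level $\ell$ because $\Delta_1$ and $\Delta_2$ do.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:self}]
Reversing the orientation of $(W,A)$ gives another self-cobordism of $(Y,J)$, with the two ends exchanged. We may therefore assume that $W$ is negative definite. By Lemma~\ref{lem:gap}, we can apply Lemma~\ref{lem:series} to $\wt\lambda_n$ for all large $n$. This gives local morphisms $R\to\wt C^n$ and $\wt C^n\to R$ of level $o(1)$, so $\Om([Y,J])=[0]$.
\end{proof}

\begin{rmk}
The $(2,3)$ and $(3,1)$ entries of $\wt\lambda^k$ are the partial sums of $G\Delta_2$ and $\Delta_1G$. One may thus think of $\phi$ and $\psi$ as the maps of the two half-infinite stacks of copies of $W$. In this sense, Lemma~\ref{lem:series} is an algebraic counterpart of the periodic ends of~\cite{Tau}.
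\end{rmk}

\section{Applications to twists and surgeries}

\subsection{Unknotting by twists of one sign}

We recall the main theorem and deduce it from Theorem~\ref{thm:self}.

\begin{reptheorem}{thm:main}
Suppose that $K_1\#K_2$ is ribbon concordant to a slice knot $K$, and that $\Om([K_1])\neq[0]$ for some $\omega$ as in \eqref{eq:omega}. Then $K$ cannot be unknotted by null-homologous twists all of one sign, nor by crossing changes all of one sign. In particular, every slice band sum $K$ of such a knot $K_1$ with another knot has $u(K)\geq tu(K)\geq2$.
\end{reptheorem}

\begin{proof}
Suppose that twists of one sign unknot $K$; this includes the case of crossing changes. Then $K_1\#K_2$ bounds a pair $(X,D)$ as in Lemma~\ref{lem:disk}. It also bounds a disk in $B^4$, since it is concordant to $K$. By Proposition~\ref{prp:glue}, the knot $K_1$ has a definite self-cobordism with an abelian end. Theorem~\ref{thm:self} gives $\Om([K_1])=[0]$, contrary to the hypothesis.

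Any band sum of $K_1$ and $K_2$ receives a ribbon concordance from $K_1\#K_2$ by~\cite{Miy}. A sequence containing both signs has length at least two, so the last assertion follows.
\end{proof}

\subsection{Dehn surgery on a knot}

For the $3$--manifold theorem, only the source of the pair $(X,D)$ changes.

\begin{reptheorem}{thm:surgery}
Let $Y_1$ and $Y_2$ be homology $3$--spheres with $\Omega([Y_1])\neq[0]$. If $Y$ bounds a homology ball and receives a ribbon homology cobordism from $Y_1\#Y_2$, then no Dehn surgery on a knot in $S^3$ yields $Y$.
\end{reptheorem}

\begin{proof}
Suppose that $Y$ is surgery on a knot. The slope is $1/q$ for some integer $q$, so $Y$ is also surgery on $|q|$ Seifert-parallel copies of the knot, each with framing the sign of $q$. The trace of this surgery is simply connected and definite. Append the ribbon homology cobordism, read from $Y$ to $Y_1\#Y_2$. This adds only $2$-- and $3$--handles and preserves the intersection form, so $Y_1\#Y_2$ bounds a simply connected definite manifold $X$. It also bounds a homology ball $X'$, since $Y$ does.

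Let $K_i\subset Y_i$ be an unknot in a ball. Then $K_1\#K_2$ bounds boundary-parallel disks $D\subset X$ and $D'\subset X'$. The disk $D$ is null-homologous, and $\pi_1(X\sm D)\cong\pi_1(X)*\Z=\Z$. Proposition~\ref{prp:glue} and Theorem~\ref{thm:self} give $\Omega^{\mathfrak E,1/4}([Y_1,K_1])=[0]$. Setting $T=1$ in the local morphisms does not raise their levels, so $\Omega([Y_1])=[0]$, contrary to the hypothesis.
\end{proof}

\end{document}
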